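\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lal}{\lambda_{\ell}}
\newcommand{\mul}{\mu_{\ell}}
\newcommand{\nul}{\nu_{\ell}}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}
\title{{\Large Strongly walk-regular graphs and convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Van Dam and Omidi. A graph is
strongly $\ell$-walk-regular if its numbers of walks of length $\ell$ are
constant on the equal, on the adjacent, and on the remaining pairs of vertices.
The theorem says that for $\ell>1$ such a graph is empty, complete, strongly
regular, a disjoint union of isolated vertices and complete bipartite graphs
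with equally many edges, or regular with four eigenvalues. It also says that a
graph of the last kind has the property either for all odd $\ell$ or for a
single odd $\ell$, and it separates these two cases by the eigenvalues. We will
obtain this dichotomy from the fact that a sum of two exponential functions with
positive coefficients is constant or strictly convex. The rest of the proof needs
only elementary linear algebra, Rolle's theorem, and some rerouting of walks.
\end{abstract}

\section{Introduction}

In a strongly regular graph, the number of walks of length two between two
vertices is known once we know whether they are equal, adjacent, or neither (see
Brouwer and Haemers \cite{bh} for background). Van Dam and Omidi \cite{vdo}
replaced two by an arbitrary length $\ell>1$, and named the resulting graphs
{\em strongly $\ell$-walk-regular}.

They showed that for even $\ell$ one only obtains the empty, complete, and
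strongly regular graphs. For odd $\ell$ there are two more families: the
disjoint unions of isolated vertices and complete bipartite graphs with equally
many edges, and certain connected regular graphs with four eigenvalues
$k>\theta_1>\theta_2>\theta_3$. A graph of the latter kind admits all odd $\ell$
if $\theta_2=0$ and $\theta_3=-\theta_1$, and only one $\ell$ otherwise.

The same authors later extended the theory to digraphs \cite{vdo2}. Kiermaier,
Kurz, Sol\'e, Stoll, and Wassermann \cite{kkssw} studied the related
three-weight codes, and determined the rational solutions of the eigenvalue
equation \eqref{eq:line} below for $\ell=5$ and $\ell=7$. Kubota, Sekido, Yata,
and Yoshino \cite{ksyy} applied the classification to perfect state transfer.
The hardest part of the theorem is the uniqueness of $\ell$. The only earlier
proof of it that we know is that of \cite[Thm.~4.4]{vdo}, to which
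\cite[Section~6]{vdo2} refers back. It takes two admissible exponents, disposes
of some degenerate triples of eigenvalues, and turns a vanishing determinant
into an equality between two values of a rational function. It then proves this
function monotone by differentiating an auxiliary function built from its
derivative.

In this paper, we will prove the whole theorem; it is stated in full as Theorem
\ref{thm:main}. The main simplification, in Section \ref{sec:four}, is to keep
the eigenvalues fixed and to treat the {\em exponent} as the variable. Unless
$\theta_2=0$ and $\theta_3=-\theta_1$, the admissible $\ell$ solve
$F(\ell)=F(1)$ for a function $F$ that is visibly strictly convex, so there is
at most one. In addition, we need neither the Hoffman polynomial nor the linear
recurrence of \cite[Prop.~4.3]{vdo}. The case in which no walk of length $\ell$
joins nonadjacent vertices is settled in Section \ref{sec:zero} without
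eigenvalues, whereas \cite[Prop.~5.1]{vdo} invokes two spectral
characterizations and the spectral bound on the diameter.

Several ingredients are taken from earlier work. The division into cases, the
observations of Section \ref{sec:def}, and the idea of bounding the number of
eigenvalues by differentiating a trinomial all come from \cite{vdo}. The
derivation of \eqref{eq:line} by comparing slopes appears in
\cite[Section~5]{vdo2}. The walk arguments of Section \ref{sec:zero} develop the
last step in the proof of \cite[Prop.~5.1]{vdo}; similar ones are used for
strongly connected digraphs in \cite[Section~4]{vdo2}. Finally, our bound on the
number of solutions of $F(t)=F(1)$ is an elementary instance of Laguerre's rule
of signs for exponential sums \cite{laguerre}, although we will not need that
rule.

\section{The definition and the matrix equation}\label{sec:def}

Graphs are finite and simple, and $\ell>1$ is an integer. A graph $\G$ is
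{\em strongly $\ell$-walk-regular with parameters} $(\lal,\mul,\nul)$ if the
number of walks of length $\ell$ ({\em $\ell$-walks}) from $u$ to $v$ is $\nul$
when $u=v$, is $\lal$ when $u$ and $v$ are adjacent, and is $\mul$ otherwise. A
parameter that refers to no pair of vertices is taken to be zero. For $\ell=2$,
this says precisely that $\G$ is empty, complete, or strongly regular; as in
\cite{vdo}, a strongly regular graph may be disconnected.

Let $A$ be the adjacency matrix of $\G$, and $J$ the all-ones matrix. The
entries of $A^{\ell}$ count $\ell$-walks, so the definition reads
\begin{equation}\label{eq:A}
A^{\ell}=\nul I+\lal A+\mul(J-I-A).
\end{equation}
Hence $\G$ is strongly $\ell$-walk-regular exactly when $A^{\ell}=aA+bI+cJ$ for
some real $a$, $b$, and $c$. The next lemma uses an argument of Hoffman
\cite{hoffman}.

\begin{lemma}\label{lem:regular}
A strongly $\ell$-walk-regular graph with $\mul>0$ is connected and regular.
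\end{lemma}

\begin{proof}
Any two nonadjacent vertices are joined by a walk, so the graph is connected. By
\eqref{eq:A}, $J$ is a polynomial in $A$, so $AJ=JA$. The $(u,v)$-entries of
these two products are the degrees of $u$ and $v$.
\end{proof}

We postpone the case $\mul=0$ to Section \ref{sec:zero}.

\section{Regular graphs}\label{sec:regular}

Let $\G$ be $k$-regular. The all-ones vector $\one$ is an eigenvector of the
symmetric matrix $A$, so $\one^{\perp}$ has a basis of eigenvectors. Their
eigenvalues are called {\em restricted}. If $\G$ is connected, then its largest
eigenvalue $k$ is simple \cite[Section~1.3]{bh}, so the restricted eigenvalues
are those different from $k$. The following is a geometric form of
\cite[Cor.~3.2]{vdo}.

\begin{proposition}\label{prop:line}
A regular graph is strongly $\ell$-walk-regular if and only if the points
$(\theta,\theta^{\ell})$, with $\theta$ a restricted eigenvalue, lie on one line
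$y=ax+b$.
\end{proposition}

\begin{proof}
The points lie on this line if and only if $M=A^{\ell}-aA-bI$ vanishes on
$\one^{\perp}$, that is, if and only if each row of $M$ is constant. As $M$ is
symmetric, this means that $M$ is a multiple of $J$.
\end{proof}

A line has few points in common with the curve $y=x^{\ell}$, and this limits the
spectrum.

\begin{theorem}\label{thm:rolle}
Let $\G$ be a regular graph with $d$ distinct restricted eigenvalues. If
$d\leq 2$, then $\G$ is strongly $\ell$-walk-regular for all $\ell$. If $d\geq 3$
and $\G$ is strongly $\ell$-walk-regular, then $\ell$ is odd, $d=3$, and the
restricted eigenvalues $\theta_1>\theta_2>\theta_3$ satisfy
$\theta_1>0>\theta_3$.
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:line}. Two points always lie on a line, which gives
the first claim. In the second, the restricted eigenvalues are zeros of some
$x^{\ell}-ax-b$. By Rolle's theorem, the equation $\ell x^{\ell-1}=a$ has a
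solution strictly between any two consecutive ones. All its solutions have the
same absolute value. So it has exactly two real solutions $\pm\xi$, which forces
$\ell$ to be odd, $d=3$, and $\theta_1>|\xi|>\theta_2>-|\xi|>\theta_3$.
\end{proof}

Taking $\ell=2$, we see that the regular graphs with $d\leq 2$ are exactly the
empty, complete, and strongly regular graphs.

\section{Regular graphs with four eigenvalues}\label{sec:four}

In this section, $\G$ is connected and regular, and its distinct eigenvalues are
$k>\theta_1>\theta_2>\theta_3$.

\begin{proposition}\label{prop:equation}
The graph $\G$ is strongly $\ell$-walk-regular if and only if
\begin{equation}\label{eq:line}
(\theta_2-\theta_3)\theta_1^{\ell}+(\theta_3-\theta_1)\theta_2^{\ell}
+(\theta_1-\theta_2)\theta_3^{\ell}=0.
\end{equation}
\end{proposition}

\begin{proof}
The three points of Proposition \ref{prop:line} are collinear if and only if the
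slopes $(\theta_1^{\ell}-\theta_2^{\ell})/(\theta_1-\theta_2)$ and
$(\theta_2^{\ell}-\theta_3^{\ell})/(\theta_2-\theta_3)$ agree. Clearing
denominators gives \eqref{eq:line}.
\end{proof}

We now read \eqref{eq:line} as an equation in the exponent.

\begin{theorem}\label{thm:convex}
If $\theta_2=0$ and $\theta_3=-\theta_1$, then $\G$ is strongly
$\ell$-walk-regular for all odd $\ell$. Otherwise, it is strongly
$\ell$-walk-regular for at most one $\ell>1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rolle}, we need only consider odd $\ell$, and triples with
$\theta_1>0>\theta_3$. Replacing $(\theta_1,\theta_2,\theta_3)$ by
$(-\theta_3,-\theta_2,-\theta_1)$ affects neither \eqref{eq:line} nor the case
we are in, so we may assume that $\theta_2\geq0$. Put
$r=\theta_2/\theta_1\in[0,1)$ and $s=-\theta_3/\theta_1>0$, and define
\[
F(t)=(\theta_1-\theta_3)\,r^{t}+(\theta_1-\theta_2)\,s^{t}
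\qquad\text{for real } t>0.
\]
For odd $\ell$, division by $\theta_1^{\ell}$ turns \eqref{eq:line} into
$F(\ell)=\theta_2-\theta_3$. Because \eqref{eq:line} is an identity for the
exponent $1$, this is the same as
\[
F(\ell)=F(1).
\]
If $r=0$ and $s=1$, then $F$ is constant, and every odd $\ell$ is a solution.
Otherwise, at least one of the convex functions $r^t$ and $s^t$ is strictly
convex. Their coefficients are positive, so $F$ is strictly convex, and it takes
the value $F(1)$ at no more than one point besides $t=1$.
\end{proof}

We remark that for $\ell=3$, the left-hand side of \eqref{eq:line} factors as
\[
(\theta_1-\theta_2)(\theta_1-\theta_3)(\theta_2-\theta_3)
(\theta_1+\theta_2+\theta_3)
\]
(cf.~\cite{kkssw,ksyy}). This recovers the criterion
$\theta_1+\theta_2+\theta_3=0$ of \cite[Prop.~4.1]{vdo} for strong
$3$-walk-regularity.

\section{The remaining case and the classification}\label{sec:zero}

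We turn to the case $\mul=0$. For odd $\ell$, an $\ell$-walk in $K_{m,n}$ has
its ends in different classes, and half of its $\ell-1$ inner vertices in each
class. So $K_{m,n}$ has $(mn)^{(\ell-1)/2}$ such walks between any two adjacent
vertices, and none between other pairs. Consequently, for odd $\ell$:
\begin{itemize}
\item[$(*)$] a disjoint union of isolated vertices and complete bipartite graphs
is strongly $\ell$-walk-regular if and only if these complete bipartite graphs
have equally many edges.
\end{itemize}

\begin{proposition}\label{prop:zero}
Let $\G$ be a strongly $\ell$-walk-regular graph with $\mul=0$ and at least one
edge. If $\nul>0$, then its components are complete graphs of equal order. If
$\nul=0$, then $\ell$ is odd, and its components are isolated vertices and
complete bipartite graphs with equally many edges.
\end{proposition}

\begin{proof}
Going back and forth along an edge lengthens a walk by two. So the ends of a
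$2$-walk (if $\ell$ is even) or of a $3$-walk (if $\ell$ is odd) are also the
ends of an $\ell$-walk, and hence they are equal or adjacent.

Let $\nul>0$, and suppose that $u,w,v$ is a path with $u$ and $v$ nonadjacent.
Then $\ell$ is odd. Take a closed $\ell$-walk $u,\dots,z,u$. As $z\neq v$, the
$3$-walk $z,u,w,v$ shows that $z$ is adjacent to $v$. But then $u,\dots,z,v$ is
an $\ell$-walk, contrary to $\mul=0$. So all components are complete. Suppose
that $K_m$ and $K_n$ are components with $m<n$. A vertex of $K_n$ is the start
of $\nul$ closed $\ell$-walks inside a copy of $K_m$. Moving the second vertex
of one of these out of that copy gives one more, which is a contradiction.

Let $\nul=0$. An edge carries closed walks of all even lengths, so $\ell$ is
odd. The ends of a $3$-walk cannot now be equal, so they are adjacent. By
repeatedly replacing three steps by one, we find that the ends of every walk of
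odd length are adjacent. Thus $\G$ has no odd cycle, and in each component any
two vertices from different color classes are adjacent. Now apply $(*)$.
\end{proof}

We can now assemble the theorem of Van Dam and Omidi
\cite[Thms.~3.4 and 4.4, Props.~2.2, 4.2, 4.3, and 5.1]{vdo}.

\begin{theorem}\label{thm:main}
Let $\ell>1$. A graph $\G$ is strongly $\ell$-walk-regular if and only if one of
the following holds:
\begin{itemize}
\item[\rm(i)] $\G$ is empty, complete, or strongly regular;
\item[\rm(ii)] $\ell$ is odd, and $\G$ is a disjoint union of complete bipartite
graphs with equally many edges and any number of isolated vertices;
\item[\rm(iii)] $\ell$ is odd, and $\G$ is connected and regular with exactly
four distinct eigenvalues $k>\theta_1>\theta_2>\theta_3$, which satisfy
\eqref{eq:line}.
\end{itemize}
A graph as in {\rm(iii)} is strongly $m$-walk-regular for all odd $m>1$ if
$\theta_2=0$ and $\theta_3=-\theta_1$, and for no $m>1$ other than $\ell$
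otherwise.
\end{theorem}

\begin{proof}
Let $\G$ be strongly $\ell$-walk-regular. If $\mul>0$, then it is connected and
regular by Lemma \ref{lem:regular}, and Theorem \ref{thm:rolle} with Proposition
\ref{prop:equation} gives (i) or (iii). If $\mul=0$ and $\G$ is not empty, then
Proposition \ref{prop:zero} gives (i) or (ii), because a disjoint union of
copies of $K_n$, $n\geq2$, is complete or strongly regular.

Conversely, (i) suffices by Theorem \ref{thm:rolle} and the sentence following
its proof, (ii) by $(*)$, and (iii) by Proposition \ref{prop:equation}. The last
assertion is Theorem \ref{thm:convex}.
\end{proof}

Note that the graphs in (i) have $d\leq2$, and those in (ii) satisfy
$A^3=\lambda_3A$, so all of them have at most three distinct eigenvalues. A
graph with four eigenvalues, whether or not it is assumed connected, can
therefore only occur under (iii), and never for even $\ell$. The question from
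\cite{vdo} whether the single exponent in Theorem \ref{thm:convex} can exceed
$3$ for an actual graph is not addressed by our argument.

\end{document}
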